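\documentclass{llncs}
\usepackage{amssymb,amsmath}
\usepackage{fullpage}

\newtheorem{myclaim}{Claim}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\U}{{\mathcal U}}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title{Computing all eccentricities in Helly graphs in near-linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In a Helly graph, balls that intersect pairwise always share a vertex. Dragan, Ducoffe and Guarnera computed all eccentricities of an $n$-vertex $m$-edge Helly graph in $\OO(m\sqrt n)$ time, and in $\OO(\delta^2m)$ time when its hyperbolicity $\delta$ is known. We give a deterministic algorithm that runs in $\OO(m\log(\delta+2))$ time without knowing $\delta$. In particular, the radius, the diameter, the center and all eccentricities of every Helly graph can be computed in $\OO(m\log n)$ time. Within the same bound, the algorithm computes the intersection of any given family of balls. As a consequence, the weighted center of a Helly graph can be computed deterministically in $\OO(m\log^2 n)$ time, where the previous bound was $\tilde\OO(m\sqrt n)$ with randomization.
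\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a connected unweighted graph with $n\ge2$ vertices and $m$ edges. The eccentricity $e(v)$ of a vertex $v$ is its largest distance to another vertex. The smallest and the largest eccentricities are the radius and the diameter of $G$, and the vertices of smallest eccentricity form its center. One breadth-first search (BFS) per vertex gives all of these in $\OO(nm)$ time. Under standard complexity hypotheses, no truly subquadratic algorithm computes the diameter or the radius of all sparse graphs~\cite{AVW16,RoV13}. Faster algorithms must therefore exploit some structure of the input.

We consider the \emph{Helly graphs}, in which every family of pairwise intersecting balls has a common vertex. They are the graph counterpart of hyperconvex spaces~\cite{AP56}, and every graph embeds isometrically into one of them; see the survey~\cite{BaC08}. Ducoffe and Dragan~\cite{DD} computed their radius and diameter in randomized $\tilde\OO(m\sqrt n)$ time. Ducoffe~\cite{Du} obtained the same bound for finding a central vertex, also when the vertices have multiplicative weights. Dragan, Ducoffe and Guarnera~\cite{DDG} then computed all eccentricities deterministically in $\OO(m\sqrt n)$ time. For Helly graphs of hyperbolicity $\delta$, they found the radius in $\OO(\delta m)$ time, and all eccentricities in $\OO(\delta^2m\log\delta)$ time, or in $\OO(\delta^2m)$ time if $\delta$ is given.

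To our knowledge these bounds have not been improved, even for the radius alone. Chalopin, Chepoi, Dragan, Ducoffe and Vax\`es~\cite{CCDDV} extended the local search of~\cite{Du} to other classes, and pointed out that this method cannot get below $m\sqrt n$ even on trees. Near-linear algorithms are known for two related classes: for a weighted central vertex of a cube-free median graph~\cite{CCDDV}, and for all eccentricities of a median graph~\cite{BDH}.

\paragraph*{\bf Our Contribution.}
We compute all eccentricities of a Helly graph deterministically in $\OO(m\log(\delta+2))$ time, without knowing $\delta$ (Theorem~\ref{th:main}). Since $\delta<n$, this is always $\OO(m\log n)$, so both main results of~\cite{DDG} are improved by one algorithm. The theorem allows additive weights on the vertices. This leads to a deterministic $\OO(m\log^2n)$-time algorithm for multiplicative weights (Corollary~\ref{cor:weighted}).

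We start from two ideas of earlier work. The first is to keep the balls in groups whose intersections are pairwise disjoint, and to merge groups when they meet~\cite{DD}. The second is to move such groups along BFS layers~\cite{DDG}. In those papers, groups that are processed together have the same radius, so each radius costs a pass over the graph. We handle all radii in a single pass by letting the sets be nested as well as disjoint. This allows us to project the whole problem onto any intersection of balls. We then use projections in a prune-and-search scheme, in the spirit of~\cite{Meg83}, with two recursive calls on at most a quarter and a half of the graph.

We do not reach $\OO(m)$ time on all Helly graphs, and we leave this open. The logarithmic factor comes only from the sorting step in Lemma~\ref{lem:nest}. A linear-time version of that lemma would make the whole algorithm linear.

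\paragraph*{\bf Notations.}
All distances $d(\cdot,\cdot)$ are taken in $G$. For nonempty $X,Y\subseteq V$, let $d(X,Y)$ be the least distance between a vertex of $X$ and a vertex of $Y$, and let $diam(X)$ be the largest distance between two vertices of $X$. Put $N^k[X]=\{v: d(v,X)\le k\}$ and $N[X]=N^1[X]$. The balls are the sets $N^k[v]$. For $X\subseteq Z\subseteq V$, put
$$\vol_Z(X)=\sum_{x\in X}(1+\deg_{G[Z]}(x)),\qquad \|Z\|=\vol_Z(Z).$$
Thus $\|X\|\le\vol_Z(X)$ and $\|V\|=n+2m$. The hyperbolicity $\delta$ of $G$ is the least number such that, for all vertices $u,v,x,y$, the two largest of $d(u,v)+d(x,y)$, $d(u,x)+d(v,y)$ and $d(u,y)+d(v,x)$ differ by at most $2\delta$. In a rooted forest, a node counts as its own ancestor. We use the word RAM, and integer weights are assumed to fit in a word. From now on, $G$ is a Helly graph.

\section{Intersections of balls in Helly graphs}\label{sec:balls}

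As in the theory of hyperconvex spaces, a set is \emph{admissible} if it is a nonempty intersection of balls. Singletons and $V$ are admissible. The following properties are standard.

\begin{lemma}\label{lem:adm}
Let $U,X,X_1,\dots,X_p$ be admissible.
\begin{itemize}
\item[(1)] If $X_1,\dots,X_p$ pairwise intersect, then $\bigcap_iX_i$ is admissible.
\item[(2)] $N^k[X]$ is admissible for every integer $k\ge0$.
\item[(3)] If $\bigcap_iX_i\ne\emptyset$, then $d(U,\bigcap_iX_i)=\max_id(U,X_i)$.
\item[(4)] $G[X]$ is an isometric subgraph of $G$.
\end{itemize}
\end{lemma}

\begin{proof}
For (1), the balls defining the sets $X_i$ pairwise intersect. For (2), write $X=\bigcap_jN^{r_j}[v_j]$. By (1), a ball $N^k[x]$ meets $X$ if and only if it meets every $N^{r_j}[v_j]$. Hence $N^k[X]=\bigcap_jN^{r_j+k}[v_j]$. Likewise $N^k[U]$ meets $\bigcap_iX_i$ if and only if it meets every $X_i$, which gives (3). For (4), let $x,y\in X$ be at distance $D\ge2$. The sets $X$, $N[x]$ and $N^{D-1}[y]$ pairwise intersect, so $x$ has a neighbor in $X$ that is closer to $y$. We conclude by induction on $D$.
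\qed\end{proof}

A \emph{constraint} is a pair $c=(P_c,w_c)$, where $P_c$ is admissible and $w_c$ is an integer, called its weight. Its function is $f_c(x)=w_c+d(x,P_c)$, for $x\in V$. For a finite nonempty family $\F$ of constraints, we define
$$f_\F=\max_{c\in\F}f_c,\qquad g_\F(X)=\max_{c\in\F}\,(w_c+d(P_c,X)),\qquad \tau_\F(c)=w_c+g_\F(P_c).$$
We write $\tp(\F)$ for the largest weight, $r(\F)$ for the minimum of $f_\F$, and $A(\F)$ for the set of vertices where this minimum is attained. For $\F=\{(\{v\},0):v\in V\}$, the function $f_\F$ is the eccentricity function. The next lemma extends the known formulas for the radius and the eccentricities of a Helly graph~\cite{Dra89,DDG}.

\begin{lemma}\label{lem:formula}
Let $r=r(\F)$ and $A=A(\F)$. Then
$$r=\Big\lceil \tfrac12\max_{c\in\F}\tau_\F(c)\Big\rceil,\qquad A=\bigcap_{c\in\F}N^{r-w_c}[P_c],\qquad f_\F=r+d(\cdot,A).$$
An admissible set $X$ meets $A$ if and only if $g_\F(X)\le r$. In particular, $X$ meets $A$ if it contains all the sets $P_c$.
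\end{lemma}

\begin{proof}
The set $\{x:f_\F(x)\le t\}$ is empty for $t<\tp(\F)$, and it equals $\bigcap_cN^{t-w_c}[P_c]$ otherwise. By Lemma~\ref{lem:adm}, it is nonempty if and only if $2t\ge w_c+w_{c'}+d(P_c,P_{c'})$ for all $c,c'\in\F$, the case $c=c'$ included. This gives the first two formulas. By Lemma~\ref{lem:adm}(3), $d(X,A)=\max\{0,g_\F(X)-r\}$ for every admissible $X$. The remaining assertions follow, the third formula being the case of a singleton.
\qed\end{proof}

The next two lemmas describe how constraints are moved, and the sets onto which we will move them.

\begin{lemma}\label{lem:move}
Let $c$ be a constraint, $Y$ an admissible set and $k\ge d(P_c,Y)$ an integer. Then $(N^k[P_c]\cap Y,\,w_c+k)$ is a constraint, and its function is $\max\{f_c,\ w_c+k+d(\cdot,Y)\}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:adm}, the set is admissible and its distance to $x$ is $\max\{d(x,P_c)-k,\ d(x,Y)\}$.
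\qed\end{proof}

\begin{lemma}\label{lem:slice}
Let $X,Y\subseteq Z$ be admissible sets, with $Z$ admissible, and let $D=d(X,Y)$. The \emph{slices}
$$L_i=Z\cap N^i[X]\cap N^{D-i}[Y],\qquad 0\le i\le D,$$
are admissible and pairwise disjoint. For every admissible $U$,
$$d(U,L_i)=\max\{d(U,Z),\ d(U,X)-i,\ d(U,Y)-(D-i)\}.$$
If $X$ and $Y$ are singletons, then $diam(L_i)\le2\delta$.
\end{lemma}

\begin{proof}
The three sets defining $L_i$ pairwise intersect, so Lemma~\ref{lem:adm} gives the admissibility and the formula. Every $x\in L_i$ satisfies $d(x,X)=i$, so the slices are disjoint. If $X=\{u\}$, $Y=\{v\}$ and $x,y\in L_i$, then the three distance sums of $u,v,x,y$ are $D+d(x,y)$, $D$ and $D$.
\qed\end{proof}

\section{Nested families and their projections}\label{sec:nested}

A family of constraints is \emph{in} $X$ if all its sets are contained in $X$. It is \emph{nested} if
\begin{itemize}
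\item its sets are distinct, and any two of them are disjoint or comparable by inclusion;
\item $P_c\subsetneq P_{c'}$ implies $w_c<w_{c'}$.
\end{itemize}
A nested family in $X$ has fewer than $2|X|$ members. We store it in $\OO(|X|)$ space as its inclusion forest, together with a pointer from each vertex of $X$ to the smallest set containing it, if there is one.

Let $\F$ be a nested family in an admissible set $Z$. In $\OO(\|Z\|)$ time we can pass to a subfamily, or compute $\vol_Z(P_c)$ for all $c$. In the same time we can compute $d(P_c,X)$ for all $c$ and a given $X\subseteq Z$: we run a BFS from $X$ in the isometric subgraph $G[Z]$, and take minima bottom-up in the forest.

Moving the constraints destroys nestedness. We describe the resulting families as follows. A \emph{marked forest} on a vertex set $X$ is a rooted forest whose nodes $a$ have integer weights $w(a)$, strictly decreasing from parent to child, together with a list of nodes for each $x\in X$, called the \emph{marks} of $x$. Let $\Lambda(x)$ be the set of all ancestors of the marks of $x$, and let $P(a)=\{x\in X:a\in\Lambda(x)\}$. The \emph{size} of the marked forest is the number of nodes, plus $|X|$, plus the total length of the lists. It can be much smaller than $\sum_a|P(a)|$. The following lemma is proved in Subsection~\ref{sec:nest}.

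\begin{lemma}\label{lem:nest}
Consider a marked forest on $X$, of size $\sigma$, whose weights lie in an interval of $W$ integers and whose sets $P(a)$ are all admissible. Let $\F$ be the family of the constraints $(P(a),w(a))$. In $\OO(\sigma\log(W+1))$ time, one can compute a nested family $\F'$ in $X$ such that $f_{\F'}=f_\F$, $\tp(\F')=\tp(\F)$, and every weight of $\F'$ is a weight of $\F$.
\end{lemma}

Our main tool is the projection of a nested family onto an admissible set.

\begin{lemma}\label{lem:project}
Let $S\subseteq Z$ be admissible sets, and let $\F$ be a nonempty nested family in $Z$. Put $s_c=w_c+d(P_c,S)$ for $c\in\F$, and $W=\min\{diam(S),\ \max_cs_c-\min_cs_c\}$. In $\OO(\|Z\|\log(W+2))$ time, one can compute a nested family $\F'$ in $S$, whose weights are among the numbers $s_c$, such that
$$f_{\F'}=\max\{f_\F,\ g_\F(S)+d(\cdot,S)\}.$$
We call $\F'$ a \emph{projection} of $\F$ onto $S$.
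\end{lemma}

\begin{proof}
Compute the eccentricity $e$ of some vertex in $G[S]$, so that $diam(S)\le2e\le2\,diam(S)$. If $s_c<g_\F(S)-2e$, then
$$f_c\le s_c+diam(S)+d(\cdot,S)\le g_\F(S)+d(\cdot,S).$$
Discarding all such constraints thus leaves the required function unchanged. The remaining numbers $s_c$ lie in an interval of at most $2W+1$ integers.

Let $\rho_c=d(P_c,S)$, $Y_\rho=Z\cap N^\rho[S]$ and $Z_\rho=\{x\in Z:d(x,S)=\rho\}$. For $\rho$ decreasing from $\max_c\rho_c$ to $0$, we compute a nested family $\F_\rho$ in $Z_\rho$, with weights among the numbers $s_c-\rho$, such that
\begin{equation}\label{eq:sweep}
\tp(\F_\rho)=\max_{c:\,\rho_c\ge\rho}(s_c-\rho),\qquad
f_{\F_\rho}=\max\Big\{\max_{c:\,\rho_c\ge\rho}f_c,\ \ \tp(\F_\rho)+d(\cdot,Y_\rho)\Big\}.
\end{equation}
Then $\F'=\F_0$ is as required. To obtain $\F_\rho$, we apply Lemma~\ref{lem:nest} to the following constraints:
\begin{itemize}
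\item[(a)] $(N[P]\cap Y_\rho,\,w+1)$, for every $(P,w)\in\F_{\rho+1}$ (there are none at the first step);
\item[(b)] $(P_c\cap Y_\rho,\,w_c)$, for every $c\in\F$ with $\rho_c=\rho$.
\end{itemize}
All these sets are nonempty and contained in $Z_\rho$. Lemma~\ref{lem:move} and the inclusion $Y_\rho\subseteq Y_{\rho+1}$ give~\eqref{eq:sweep} by induction.

It remains to present (a) and (b) as a marked forest on $Z_\rho$. For (a), take the forest of $\F_{\rho+1}$, and mark each $x\in Z_\rho$ with the pointers of its neighbors in $Z_{\rho+1}$. For (b), add the subforest of $\F$ induced by the constraints with $\rho_c=\rho$. The constraints of $\F$ containing $x\in Z_\rho$ form a path to a root, along which $\rho_c$ is at most $\rho$ and does not increase. So it suffices to mark $x$ with its pointer $c$ in $\F$ when $\rho_c=\rho$. The size of this marked forest is $\OO(|Z_{\rho+1}|+\vol_Z(Z_\rho)+|\{c:\rho_c=\rho\}|)$, and these sizes sum to $\OO(\|Z\|)$.
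\qed\end{proof}

Two special kinds of nested families can be handled in linear time. The first kind is a chain.

\begin{lemma}\label{lem:chain}
Let $(Q_1,w_1),\dots,(Q_p,w_p)$ be a nested family in an admissible set $Z$, with $Q_1\supsetneq\dots\supsetneq Q_p$. A single constraint in $Z$ with the same function can be computed in $\OO(\|Z\|)$ time.
\end{lemma}

\begin{proof}
Put $R_p=Q_p$ and $R_i=Q_i\cap N^{w_i-w_{i+1}}[R_{i+1}]$ for $i<p$. By Lemma~\ref{lem:move} and induction, $(R_1,w_1)$ has the required function. Since $R_{i+1}\subseteq Q_i$ and $G[Q_i]$ is isometric, $R_i$ is obtained from $R_{i+1}$ by $w_i-w_{i+1}$ rounds of BFS in $G[Q_i]$.

We run all these stages as one search. When a vertex first becomes adjacent to the current set, it enters the queue if it lies in the current $Q_i$. Otherwise it waits in a list attached to the smallest $Q_j$ containing it, if there is one. That list joins the queue when stage $j$ begins. A stage ends early if the queue is empty. Each edge is scanned $\OO(1)$ times.
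\qed\end{proof}

The second kind is a \emph{flat} family, that is, a nonempty family $\HH$ of pairwise disjoint sets with a common weight $h$. Its \emph{gap} is $r(\HH)-h\ge0$. We say that a family $\HH$ \emph{represents $\F$ around $Z$} if
$$f_\HH\ge f_\F\ \text{ on }V,\qquad f_\HH=f_\F\ \text{ on }N^6[Z].$$
This relation is transitive, and it is preserved by taking unions of families on both sides.

\begin{lemma}\label{lem:flat}
Let $Z$ be admissible, and let $\U$ be the union of $\OO(1)$ given flat families in $Z$, each of gap $\OO(1)$. In $\OO(\|Z\|)$ time, one can compute the values of $f_\U$ on $Z$, and a flat family in $Z$ of gap at most $6$ that represents $\U$ around $Z$.
\end{lemma}

\begin{proof}
Let $\HH$ be one of the given families, of weight $h$. To \emph{raise} $\HH$ to a weight $h'\ge h$ means to compute a flat family in $Z$ of weight $h'$ whose function is $\max\{f_\HH,\,h'+d(\cdot,Z)\}$.

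To raise by one, replace every set $P$ by $N[P]\cap Z$, increase the weight, and apply Lemma~\ref{lem:nest} with $W=1$. The sets $N[P]\cap Z$ have total size at most $\|Z\|$, so this takes $\OO(\|Z\|)$ time; it is correct by Lemma~\ref{lem:move}. (This is the step used in~\cite{DD}.) At weight $r(\HH)$, the raised function has minimum $r(\HH)$, because $A(\HH)$ meets $Z$. The sets then have a common vertex, so there is only one set. Hence a single set remains after $\OO(1)$ steps, at some weight not exceeding $r(\HH)$. From there, one BFS gives $f_\HH$ on $Z$, and raises $\HH$ to any larger weight.

We thus obtain $f_\U$ on $Z$, and also $r(\U)$, which is attained in $Z$. Raise all the given families to the weight $h^*=\max\{\tp(\U),\,r(\U)-6\}$, and apply Lemma~\ref{lem:nest} to their union. The result is flat, with function $\max\{f_\U,\,h^*+d(\cdot,Z)\}$. For $x\in N^6[Z]$, both $\tp(\U)+d(x,Z)$ and $r(\U)-6+d(x,Z)$ are at most $f_\U(x)$. So the result represents $\U$ around $Z$. Its minimum is $r(\U)$, so its gap is at most $6$.
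\qed\end{proof}

\subsection{Proof of Lemma~\ref{lem:nest}}\label{sec:nest}

Number the nodes $a_1,\dots,a_q$ by nonincreasing weight, using binary radix sort. For $x,y\in X$, let $\ell(x,y)$ be the least index of a node that belongs to exactly one of $\Lambda(x)$ and $\Lambda(y)$, or $\infty$ if these sets are equal. Say that $x$ \emph{precedes} $y$ if this node belongs to $\Lambda(x)$. This is the decreasing lexicographic order of the characteristic vectors of the sets $\Lambda(x)$. Let $k(x)$ be the number of marks of $x$.

We use two classical results. Strings of total length $\OO(\sigma)$ over an alphabet of size $\OO(\sigma)$ can be sorted in $\OO(\sigma)$ time~\cite{AHU}. After linear-time preprocessing of a tree, lowest common ancestors~\cite{HT} and ancestors of a given depth~\cite{BF} can be found in constant time.

\begin{myclaim}\label{cl:compare}
After $\OO(\sigma)$ preprocessing, one can compute $\ell(x,y)$ and compare $x$ with $y$ in $\OO(1+k(x)+k(y))$ time.
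\end{myclaim}

\begin{proof}
Add a dummy root, regarded as a mark of every vertex, and sort all lists in preorder by one bucket sort. Given $x$ and $y$, merge their lists. Let $u$ be a mark of $x$. The deepest ancestor $b$ of $u$ in $\Lambda(y)$ is the lowest common ancestor of $u$ with its predecessor or with its successor among the marks of $y$, whichever is deeper. If $b\neq u$, then the child of $b$ towards $u$ has the least index among the ancestors of $u$ outside $\Lambda(y)$. Minimizing over $u$ gives the first node of $\Lambda(x)\setminus\Lambda(y)$. The first node of $\Lambda(y)\setminus\Lambda(x)$ is found symmetrically.
\qed\end{proof}

The next claim adapts the range halving of Kirkpatrick and Reisch~\cite{KR}. It does not use the admissibility of the sets $P(a)$.

\begin{myclaim}\label{cl:sort}
The set $X$ can be sorted in $\OO(\sigma\log(W+1))$ time.
\end{myclaim}

\begin{proof}
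If $W=1$, the forest has no edges and $\Lambda(x)$ is the set of marks of $x$. We write each set as an increasing string of indices followed by $q+1$, and sort these strings.

If $W>1$, split the interval of weights into an upper half and a lower half. The upper nodes are closed under taking ancestors, and they come first in the numbering. The \emph{lower list} of $x$ consists of its lower marks. It generates the lower part of $\Lambda(x)$ in the forest of lower nodes. To form the \emph{upper list} of $x$, replace each mark by its deepest upper ancestor, dropping it if there is none. Then sort the list in preorder and delete every entry that is an ancestor of the next one. The upper list generates the upper part of $\Lambda(x)$ and depends only on that part. In $\OO(\sigma)$ time we compute all these lists and group the vertices with equal upper lists.

In each group, choose as \emph{leader} a vertex with the fewest marks. Recursively sort the leaders, using the upper nodes and the upper lists. Recursively sort all other vertices together, using the lower nodes and the lower lists. The first call orders the groups. The second call orders each group, apart from its leader. We insert the leader by comparing it with every other member $y$ of its group. By Claim~\ref{cl:compare} and the choice of the leader, each comparison costs $\OO(1+k(y))$.

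The work outside the recursive calls is $\OO(\sigma)$. Each node and each vertex goes to exactly one call, and no list becomes longer, so the sizes of the two calls sum to at most $\sigma$. Empty calls are skipped, and the recursion has depth $\lceil\log_2W\rceil$.
\qed\end{proof}

For $1\le j\le q$, let $x_j$ be the first vertex of $P(a_j)$ in the sorted order, and put
$$Q_j=\{y\in X:\ell(x_j,y)>j\}.$$

\begin{myclaim}\label{cl:classes}
$Q_j=\bigcap\{P(a_i): i\le j,\ x_j\in P(a_i)\}$.
\end{myclaim}

\begin{proof}
The inclusion from left to right is immediate. Let $y$ belong to the right-hand side. Among $a_1,\dots,a_j$, every node of $\Lambda(x_j)$ is in $\Lambda(y)$. If $\ell(x_j,y)\le j$, then $y$ strictly precedes $x_j$. Since $y\in P(a_j)$, this contradicts the choice of $x_j$.
\qed\end{proof}

So $Q_j$ is admissible, and it is the intersection of $P(a_j)$ with sets of weight at least $w(a_j)$. By Lemma~\ref{lem:adm}(3),
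$$w(a_j)+d(\cdot,P(a_j))\ \le\ w(a_j)+d(\cdot,Q_j)\ \le\ f_\F .$$
Therefore the constraints $(Q_j,w(a_j))$ have the function $f_\F$.

The set $Q_j$ is a class of the equivalence relation $\ell(x,y)>j$, and these relations become finer as $j$ grows. Hence any two of the sets $Q_j$ are disjoint or comparable, and $Q_j\subsetneq Q_i$ implies $j>i$, so that $w(a_j)\le w(a_i)$. Among equal sets, keep one of largest weight. Then delete every set that has a proper subset of the same weight in the family. This changes neither the function nor the largest weight, and it leaves a nested family $\F'$.

Finally, $\F'$ can be built from the sorted order in $\OO(\sigma)$ time. The vertices $x_j$ are found by taking minima bottom-up in the forest. Claim~\ref{cl:compare} gives $\ell$ for all consecutive pairs of vertices. The classes of the relation $\ell(x,y)>j$ are intervals of the order, and $Q_j$ is the one that starts at $x_j$. We let $j$ decrease from $q$ to $1$ and merge adjacent intervals whose boundary has value $j+1$, keeping the two ends of each interval linked. Each $Q_j$ is then read off in constant time. A bucket sort of the endpoints and a scan with a stack give the inclusion forest and the pointers, and one traversal performs the deletions. Lemma~\ref{lem:nest} is proved.

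\section{All eccentricities in Helly graphs}\label{sec:main}

We now prove our main result.

\begin{theorem}\label{th:main}
Let $G$ be an $m$-edge Helly graph of hyperbolicity $\delta$, let $M\subseteq V$ be nonempty, and let $w:M\to\mathbb Z$. The values
$$\max_{v\in M}\,(w(v)+d(x,v)),\qquad x\in V,$$
can be computed deterministically in total $\OO(m\log(\delta+2))$ time. The algorithm is not given $\delta$.
\end{theorem}

The recursion is stated in the following lemma, which is proved in Subsection~\ref{sec:rec}.

\begin{lemma}\label{lem:rec}
There is an algorithm which, given an admissible set $Z$ and a nonempty nested family $\F$ in $Z$, returns a flat family in $Z$ of gap at most $6$ that represents $\F$ around $Z$. If all sets of $\F$ are singletons, it runs in $\OO(\|Z\|\log(\delta+2))$ time.
\end{lemma}

\begin{proof}[of Theorem~\ref{th:main}, assuming Lemma~\ref{lem:rec}]
The family $\F=\{(\{v\},w(v)):v\in M\}$ is nested. Apply Lemma~\ref{lem:rec} with $Z=V$. The resulting flat family has the function $f_\F$, and Lemma~\ref{lem:flat} evaluates it in $\OO(m)$ time.
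\qed\end{proof}

\begin{corollary}\label{cor:ecc}
All eccentricities of a Helly graph, and so its radius, its diameter and its center, can be computed deterministically in $\OO(m\log(\delta+2))\subseteq\OO(m\log n)$ time. So can the intersection of given balls $N^{\rho(v)}[v]$, $v\in M$.
\end{corollary}

\begin{proof}
For the eccentricities, take $M=V$ and $w=0$. For the balls, take $w=-\rho$ and report the vertices whose value is at most $0$.
\qed\end{proof}

\begin{corollary}\label{cor:weighted}
Let $M\subseteq V$ be nonempty and $\pi:M\to\mathbb R_{>0}$. With unit-cost arithmetic on the weights, all vertices $x$ minimizing $\max_{v\in M}\pi(v)d(x,v)$ can be computed deterministically in $\OO(m\log^2n)$ time.
\end{corollary}

\begin{proof}
Given $\lambda\ge0$, find by binary search the largest integer $\rho(v)<n$ with $\pi(v)\rho(v)\le\lambda$, for each $v\in M$. The vertices of value at most $\lambda$ form the set $\bigcap_vN^{\rho(v)}[v]$, so we can test $\lambda$ in $\OO(m\log n)$ time. The optimum lies in one of the sorted lists $(j\pi(v))_{0\le j<n}$, which we search as in~\cite{JM}. Take the middle undecided entry of each list, and test the median of these entries, each weighted by the number of undecided entries in its list. This decides at least a quarter of the undecided entries, so $\OO(\log n)$ tests suffice.
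\qed\end{proof}

\subsection{Proof of Lemma~\ref{lem:rec}}\label{sec:rec}

We argue by induction on $\|Z\|$. If $|Z|=1$, then $\F$ has one member and we return it. Assume that $|Z|\ge2$, so that $\|Z\|\ge4$. The algorithm has four phases.

\medskip\noindent
\underline{First phase: removing the large sets.}
Call $c\in\F$ \emph{large} if $\vol_Z(P_c)>\|Z\|/2$. The sets of the large constraints pairwise intersect, so they form a chain. If there are any, Lemma~\ref{lem:chain} replaces them by one constraint $c^*$, which we set aside. Let $\B$ be the family of the other constraints. If $\B$ is empty, we return $\{c^*\}$.

From now on, $f$, $g$, $\tau$, $r$ and $A$ refer to $\B$. The algorithm does not know $r$ or $A$. For $X\subseteq Z$, a constraint $c\in\B$ is \emph{farthest from $X$} if $w_c+d(P_c,X)=g(X)$. Such a constraint, as well as any single value of $\tau$, can be computed in $\OO(\|Z\|)$ time.

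\medskip\noindent
\underline{Second phase: approximating $r$.}
We look for a constraint whose value $\tau$ is close to $2r$. We begin with a double sweep, as in~\cite{CDHP}, and correct it with one recursive call.

Let $a_0\in\B$ have the largest weight. Pick any $z\in Z$, and let $a_1$ be farthest from $z$. Put
$$t_0=\big\lceil\tfrac12\max\{\tau(a_0),\tau(a_1)\}\big\rceil,\qquad D=d(z,P_{a_1}),\qquad j=\max\{0,\,f(z)-t_0\}.$$
Since $\tau(a_0)\ge2w_{a_0}$, we have $t_0\ge\tp(\B)$. As $f(z)=w_{a_1}+D$, it follows that $0\le j\le D$. Consider the slices $L_0,\dots,L_D$ of Lemma~\ref{lem:slice} for $X=\{z\}$ and $Y=P_{a_1}$. If $D\le2$, let $S_0=L_0=\{z\}$. Otherwise, take four consecutive slices that include $L_j$, and let $S_0$ be one that minimizes $\vol_Z$.

\begin{myclaim}\label{cl:first}
$\|S_0\|\le\|Z\|/4$ and $g(S_0)\le t_0+3$.
\end{myclaim}

\begin{proof}
The first bound holds because the slices are disjoint, or because $\|\{z\}\|=1$. By Lemma~\ref{lem:slice},
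$$g(L_i)=\max\{\tp(\B),\ f(z)-i,\ g(P_{a_1})-(D-i)\}.$$
This changes by at most one when $i$ changes by one, so it suffices to show that $g(L_j)\le t_0$. If $j=0$, then $g(L_0)=f(z)\le t_0$. If $j>0$, then $f(z)-j=t_0$ and $D-j=t_0-w_{a_1}$. The third term is then $\tau(a_1)-t_0\le t_0$.
\qed\end{proof}

Compute a projection of $\B$ onto $S_0$. Its function equals $f$ on $S_0$, because $f\ge g(S_0)$ there. A recursive call on $S_0$, followed by Lemma~\ref{lem:flat}, therefore gives the values of $f$ on $S_0$. Let $A_0$ be the set of vertices that minimize $f$ within $S_0$, and let $a_2$ be farthest from $A_0$. Let $a$ be one of $a_0,a_1,a_2$ with the largest value $\tau$, and put $t=\lfloor\tau(a)/2\rfloor$.

\begin{myclaim}\label{cl:tight}
$\tp(\B)\le t$ and $r-5\le t\le r$.
\end{myclaim}

\begin{proof}
We have $2\tp(\B)\le\tau(a_0)\le\tau(a)\le2r$, so it suffices to prove that $\tau(a)\ge2r-9$. If $g(S_0)\ge r-1$, then $t_0\ge r-4$ by Claim~\ref{cl:first}, and $\tau(a)\ge2t_0-1\ge2r-9$.

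Assume that $g(S_0)\le r-2$. By Lemma~\ref{lem:formula}, $S_0$ meets $A$, and so
$$A_0=S_0\cap\bigcap_{c\in\B}N^{r-w_c}[P_c].$$
By the same lemma, there are $c,c'\in\B$ with $w_c+w_{c'}+d(P_c,P_{c'})\ge2r-1$. Since $A_0\subseteq N^{r-w_{c'}}[P_{c'}]$, we get $w_c+d(P_c,A_0)\ge r-1$. Hence $w_{a_2}+d(P_{a_2},A_0)\ge r-1$. On the other hand, $w_{a_2}+d(P_{a_2},S_0)\le r-2$. Lemma~\ref{lem:adm}(3) then gives a constraint $c''\in\B$ with
$$w_{a_2}+d(P_{a_2},P_{c''})-(r-w_{c''})\ge r-1.$$
Thus $\tau(a_2)\ge2r-1$.
\qed\end{proof}

\noindent
\underline{Third phase: finding a small set close to the minimizers.}
Let $b$ be farthest from $P_a$. We now put $D=d(P_a,P_b)$ and $j=t-w_a$, and we consider the slices $L_0,\dots,L_D$ for $X=P_a$ and $Y=P_b$. Since $\tau(a)=w_a+w_b+D\ge2t$, Claim~\ref{cl:tight} gives
$$j\ge0,\qquad D-j\ge t-w_b\ge0.$$
If $D=0$, let $S=L_0$. Otherwise, take two consecutive slices that include $L_j$, and let $S$ be one that minimizes $\vol_Z$. Put $A^*=A\cap N^6[Z]$. This set is nonempty by Lemma~\ref{lem:formula}.

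\begin{myclaim}\label{cl:second}
$\|S\|\le\|Z\|/2$ and $A^*\subseteq N^6[S]$.
\end{myclaim}

\begin{proof}
If $D=0$, then $S\subseteq P_a$ and $a$ is not large. Otherwise, the first bound holds because the slices are disjoint. Every $x\in A^*$ satisfies
$$d(x,Z)\le6,\qquad d(x,P_a)\le r-w_a\le j+5,\qquad d(x,P_b)\le r-w_b\le D-j+5.$$
As $S=L_i$ with $|i-j|\le1$, Lemma~\ref{lem:slice} gives $d(x,S)\le6$.
\qed\end{proof}

\noindent
\underline{Fourth phase: projecting the constraints.}
For $c\in\B$, let $s_c=w_c+d(P_c,S)$. We split $\B$ into
$$\B_1=\{c:s_c\le t-6\}\quad\text{and}\quad\B_2=\{c:s_c\ge t-5\}.$$
The constraints of $\B_1$ have enough slack to be moved onto $S$. Those of $\B_2$ will be moved onto a neighborhood of $S$, where they take only a bounded number of weights. Below, an empty family is simply omitted.
\begin{itemize}
\item Compute a projection $\F_1$ of $\B_1$ onto $S$. A recursive call gives a flat family $\HH_1$ in $S$, of gap at most $6$, that represents $\F_1$ around $S$.
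\item Compute a projection $\F_2$ of $\B_2$ onto the admissible set $T=Z\cap N^{12}[S]$.
\end{itemize}

Taking any vertex of $A^*$, we see from Claim~\ref{cl:second} that $s_c\le r+6$ for all $c\in\B$. By Lemma~\ref{lem:adm}(3), every $c\in\B_2$ therefore satisfies
\begin{equation}\label{eq:shallow}
t-17\ \le\ w_c+d(P_c,T)\ =\ \max\{w_c,\,s_c-12\}\ \le\ \max\{w_c,\,r-6\}\ \le\ r .
\end{equation}

\begin{myclaim}\label{cl:rep}
$\HH_1\cup\F_2$ represents $\B$ around $Z$, and its function is at most $r$ on $A^*$.
\end{myclaim}

\begin{proof}
Let $f'$ be the function of $\HH_1\cup\F_2$. We have $f_{\HH_1}\ge f_{\F_1}\ge f_{\B_1}$ and $f_{\F_2}\ge f_{\B_2}$, so $f'\ge f$ on $V$.

Let $x\in A^*$. Since $d(x,S)\le6$ and $g_{\B_1}(S)\le t-6$, we have
$$f_{\HH_1}(x)=f_{\F_1}(x)=\max\{f_{\B_1}(x),\ g_{\B_1}(S)+d(x,S)\}\le r.$$
Next, $d(x,T)=d(x,Z)\le6$ by Lemma~\ref{lem:adm}(3). For $c\in\B_2$, inequality~\eqref{eq:shallow} and the inclusion $P_c\subseteq Z$ give
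$$w_c+d(P_c,T)+d(x,T)\le\max\{w_c+d(x,Z),\ r\}\le\max\{f_c(x),\ r\}=r.$$
So $f_{\F_2}(x)\le r$ as well, and $f'\le r$ on $A^*$.

Finally, let $y\in N^6[Z]$. By Lemma~\ref{lem:adm}(3), $d(y,A^*)=d(y,A)$. Since $f'$ changes by at most one along an edge, $f'(y)\le r+d(y,A^*)=r+d(y,A)=f(y)$.
\qed\end{proof}

By~\eqref{eq:shallow} and Claim~\ref{cl:tight}, the weights of $\F_2$ lie between $r-22$ and $r$. Since $\F_2$ is nested, its members of any one weight form a flat family. This family has gap at most $22$, because its function is at most $r$ on $A^*$. Hence $\U=\{c^*\}\cup\HH_1\cup\F_2$, where $c^*$ is omitted if there was no large constraint, is a union of at most $25$ flat families in $Z$, each of gap at most $22$. By Claim~\ref{cl:rep}, $\U$ represents $\F$ around $Z$. We return the flat family that Lemma~\ref{lem:flat} computes from $\U$. This proves the correctness of the algorithm.

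\medskip\noindent
\underline{Complexity analysis.}
Each call works on its own copy of $G[Z]$. Apart from the two recursive calls and the three projections, it takes $\OO(\|Z\|)$ time. The projection onto $T$ also takes $\OO(\|Z\|)$ time, by~\eqref{eq:shallow} and Lemma~\ref{lem:project}.

Suppose that all sets of the initial family are singletons. In the initial call, $S_0$ and $S$ are then slices between two singletons, so their diameters are at most $2\delta$ by Lemma~\ref{lem:slice}. Every later call takes place inside one of these two sets. Hence every projection onto a set $S_0$ or $S$, in any call, takes $\OO(\|Z\|\log(\delta+2))$ time, where $Z$ is the set of that call.

By Claims~\ref{cl:first} and~\ref{cl:second}, $\|S_0\|+\|S\|\le\frac34\|Z\|$. The total size of the calls thus decreases geometrically with the depth of the recursion, and the running time is $\OO(\|Z\|\log(\delta+2))$ for the initial set $Z$. Lemma~\ref{lem:rec} is proved.

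\begin{thebibliography}{99}

\bibitem{AVW16}
A.~Abboud, V.~Vassilevska Williams, and J.~Wang.
Approximation and fixed parameter subquadratic algorithms for radius and diameter in sparse graphs.
In {\em SODA}, 2016.

\bibitem{AHU}
A.~V. Aho, J.~E. Hopcroft, and J.~D. Ullman.
{\em The Design and Analysis of Computer Algorithms}.
Addison-Wesley, 1974.

\bibitem{AP56}
N.~Aronszajn and P.~Panitchpakdi.
Extension of uniformly continuous transformations and hyperconvex metric spaces.
{\em Pacific J. Math.}, 6, 1956.

\bibitem{BaC08}
H.-J. Bandelt and V.~Chepoi.
Metric graph theory and geometry: a survey.
{\em Contemp. Math.}, 453, 2008.

\bibitem{BF}
M.~A. Bender and M.~Farach-Colton.
The level ancestor problem simplified.
{\em Theoret. Comput. Sci.}, 321, 2004.

\bibitem{BDH}
P.~Berg\'e, G.~Ducoffe, and M.~Habib.
Quasilinear-time eccentricities computation, and more, on median graphs.
In {\em SODA}, 2025.

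\bibitem{CCDDV}
J.~Chalopin, V.~Chepoi, F.~Dragan, G.~Ducoffe, and Y.~Vax\`es.
On $G^p$-unimodality of radius functions in graphs: structure and algorithms.
arXiv:2503.15011, 2025.

\bibitem{CDHP}
D.~G. Corneil, F.~F. Dragan, M.~Habib, and C.~Paul.
Diameter determination on restricted graph families.
{\em Discrete Appl. Math.}, 113, 2001.

\bibitem{Dra89}
F.~F. Dragan.
{\em Centers of Graphs and the Helly Property} (in Russian).
PhD thesis, Moldova State University, 1989.

\bibitem{DDG}
F.~F. Dragan, G.~Ducoffe, and H.~M. Guarnera.
Fast deterministic algorithms for computing all eccentricities in (hyperbolic) Helly graphs.
In {\em WADS}, 2021. arXiv:2102.08349.

\bibitem{Du}
G.~Ducoffe.
Distance problems within Helly graphs and $k$-Helly graphs.
{\em Theoret. Comput. Sci.}, 2023. arXiv:2011.00001.

\bibitem{DD}
G.~Ducoffe and F.~F. Dragan.
A story of diameter, radius and Helly property.
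arXiv:1910.10412, 2019.

\bibitem{HT}
D.~Harel and R.~E. Tarjan.
Fast algorithms for finding nearest common ancestors.
{\em SIAM J. Comput.}, 13, 1984.

\bibitem{JM}
D.~B. Johnson and T.~Mizoguchi.
Selecting the $K$th element in $X+Y$ and $X_1+X_2+\dots+X_m$.
{\em SIAM J. Comput.}, 7, 1978.

\bibitem{KR}
D.~Kirkpatrick and S.~Reisch.
Upper bounds for sorting integers on random access machines.
{\em Theoret. Comput. Sci.}, 28, 1984.

\bibitem{Meg83}
N.~Megiddo.
Linear-time algorithms for linear programming in $\mathbb R^3$ and related problems.
{\em SIAM J. Comput.}, 12, 1983.

\bibitem{RoV13}
L.~Roditty and V.~Vassilevska Williams.
Fast approximation algorithms for the diameter and radius of sparse graphs.
In {\em STOC}, 2013.

\end{thebibliography}

\end{document}
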